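\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\chn}{\mathbf{CH}^n}
\newcommand{\chm}{\mathbf{CH}^{n-1}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\bk}{\mathbf k}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tV}{\widetilde V}

\begin{document}

\title[K\"ahler metrics on hyperplane complements]
{K\"ahler metrics on complex hyperbolic hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek proved that the complement of a compact totally geodesic
complex hypersurface in a finite volume complex hyperbolic manifold has
relatively hyperbolic fundamental group and carries two complete metrics
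of finite volume, one with $\sec\le -1$, the other $A$-regular with
$\sec<0$. We give a short proof in which both metrics are K\"ahler.
They come from a single construction, and their curvature is negative
because one function of one variable is increasing and convex.
\end{abstract}
\maketitle

\section{Introduction}

Throughout this note $M$ is a connected complex hyperbolic manifold of
complex dimension $n\ge 1$, complete and of finite volume, and
$S\subset M$ is a compact totally geodesic complex submanifold of
dimension $n-1$, not necessarily connected. Deleting from $M$ an open
tube about $S$ and an open horospherical neighborhood of each cusp leaves
a compact manifold $N$ whose interior is diffeomorphic to $M\setminus S$.
Our purpose is to give a simple proof of the following result of
Belegradek~\cite[Theorem 1.1]{Bel-ch}.

\begin{thm}\label{thm: main}
For $M$, $S$, $N$ as above,\newline
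\textup{(i)} there is a complete metric on $M\setminus S$ with finite
volume and $\sec\le -1$;\newline
\textup{(ii)} $\pi_1(N)$ is non-elementary and (strongly) hyperbolic
relative to the fundamental groups of the components of
$\partial N$;\newline
\textup{(iii)} there is a complete $A$-regular metric on $M\setminus S$
with finite volume and $\sec<0$.
\end{thm}

Here {\it $A$-regular} means that $|\nabla^kR|$ is bounded for every
$k\ge 0$, where $R$ is the curvature tensor. The metrics that we obtain
in (i) and (iii) are moreover K\"ahler for the given complex structure
on $M\setminus S$.

In~\cite{Bel-ch} the metric near $S$ depends on two warping functions,
which are built piece by piece and then smoothed. The mixed components of
the curvature tensor are weighed against the others on six intervals
for (i) and on three more for (iii), and $A$-regularity is checked by
induction on $k$. That method was adapted to other pairs $(M,S)$ by
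Minemyer~\cite{Min} and Cho-Lafont-Miller-Minemyer~\cite{CLMM}.
Belegradek-Hruska~\cite{BH} proved a more general form of (ii) by an
argument that does not yield (i) or (iii).

The proof below replaces the curvature estimates by one identity, and the
induction by a change of coordinates. It relies only on textbook facts
about K\"ahler metrics and negatively curved manifolds.

Several of its ingredients are borrowed. Our metrics are instances of the
Calabi ansatz~\cite{Cal}, described by a momentum profile as in
Hwang-Singer~\cite{HwS}. Negatively curved K\"ahler metrics on covers
branched along complex hyperplanes were found by Mostow-Siu~\cite{MS},
Zheng~\cite{Zhe} and Guenancia-Hamenst\"adt~\cite{GH}, and K\"ahler
warped products occur in the cusp closing of
Hummel-Schroeder~\cite{HuS}. Closest to this note is the work of
Lafont-Minemyer on Einstein metrics on branched covers. They compute the
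curvature components of the very family of metrics used
here~\cite[Theorem 2.1]{LM}, and Proposition~\ref{prop: curv} is a
regrouping of their formulas with a shorter derivation. Near $S$ our
potentials are of Carlson-Griffiths type~\cite{CG}, and the coordinates
of Section~\ref{sec: A-reg} are a version of the quasi-coordinates used
for such metrics by R.~Kobayashi~\cite{Kob}. The idea of collapsing the
directions along $S$ for (i) but not for (iii) comes
from~\cite{Bel-ch}, and that of deducing (ii) from the shape of the ends
comes from~\cite[Section 4]{Bel-rh}. What we add is the convexity
criterion of Corollary~\ref{cor: convex} and its use in drilling out $S$.

\section{Outline of the construction}

The metrics considered in~\cite{Bel-ch} have the form
$du^2+v(u)^2\eta^2+h(u)^2\bk$, where $\bk$ is the metric of $S$ and
$\eta$ is the connection form of its normal circle bundle. We keep only
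those with $v=hh'$, which in our normalization is the K\"ahler condition.
Such a metric has a potential (Section~\ref{sec: coord}), and is encoded
by the function $\psi$ that expresses $(v/h)^2$ in terms of $x=h^2$.
The complex hyperbolic metric has $\psi(x)=x-1$.

For a K\"ahler metric it is enough to compute the curvature of complex
lines. We do so in Section~\ref{sec: curv}, and find that
$\sec\le-\psi'$ whenever $\psi$ is increasing, convex, and equal to $x-1$
for large $x$. In Section~\ref{sec: profile} we take for $\psi$ a smoothed
maximum of $x-1$ and $\e(x-a)^2/x$. The choice $a=0$ gives (i), and also
(ii), because the cross-sections of the ends then shrink to points
(Appendix~\ref{sec: ends}). The choice $a=\frac12$ gives (iii), because
near $S$ the metric then converges locally to a product
(Section~\ref{sec: A-reg}).

\section{K\"ahler potentials about a hyperplane}\label{sec: coord}

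The K\"ahler metric with {\it potential} $\Phi$ is given in holomorphic
coordinates by $|X|^2=\sum\Phi_{i\bar j}X_i\bar X_j$. It is unchanged
when a pluriharmonic function is added to $\Phi$. We realize $\chn$ as
the unit ball in $\C^{n-1}\times\C$ with potential
$-\log(1-|z|^2-|w|^2)$, so that $-4\le\sec\le-1$. The hyperplane
$\chm=\{w=0\}$ has potential $\rho(z)=-\log(1-|z|^2)$, and we write $\bk$
for the pullback of its metric under $(z,w)\mapsto z$. (If $n=1$, all
terms involving $z$ are absent.)

On $\chn\setminus\chm$ set
\[
t=\log|w|^2+\rho(z)\in(-\infty,0).
\]
The discs $z=\mathrm{const}$ are the complex geodesics orthogonal to
$\chm$, so $e^t=\tanh^2r$, where $r$ is the distance to $\chm$.

Let $F$ be a smooth function on $(-\infty,0)$ such that $x:=\dot F$ and
$\dot x$ are positive; dots denote derivatives in $t$. The complex
Hessian of $t$ is $\bk$, and $\partial t=\frac12dt+i\eta$, where
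$\eta=d\theta+\operatorname{Im}\partial\rho$ and $\theta=\arg w$. Hence
$F(t)$ is the potential of the K\"ahler metric
\begin{equation}\label{form: metric}
g=\dot x\left(\tfrac14dt^2+\eta^2\right)+x\,\bk
\end{equation}
on $\chn\setminus\chm$. In the coordinates $(t,\theta,z)$ the tensors
$\eta$ and $\bk$ do not involve $t$. The tangent space splits
$g$-orthogonally into complex subspaces as $T=\cV\oplus\cH$, where
$\cV=\ker dz$ and $\cH=\ker\partial t$.

An isometry of $\chn$ that stabilizes $\chm$ preserves $t$ and is
holomorphic or antiholomorphic, so it preserves $g$ and the splitting.
These isometries act transitively on each level set of $t$. Thus all
curvature computations can be made at points with $z=0$.

Since $x$ is strictly increasing, the equation
\begin{equation}\label{form: ode}
\dot x=x\,\psi(x)
\end{equation}
defines a smooth positive function $\psi$ on the range of $x$, which we
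call the {\it profile} of $g$. As $1-|z|^2-|w|^2=|w|^2(e^{-t}-1)$ and
$\log|w|^2$ is pluriharmonic, the complex hyperbolic metric corresponds to
\begin{equation}\label{form: standard}
F=-\log(e^{-t}-1),\qquad x=\frac1{1-e^t}=\cosh^2r,\qquad \psi(x)=x-1.
\end{equation}

\section{A formula for the curvature tensor}\label{sec: curv}

We use three standard facts from~\cite[Sections IX.5 and IX.7]{KN},
with the convention that $R(X,Y,Y,X)$ is the sectional curvature for
orthonormal $X,Y$.

First, at a point where the matrix $(\Phi_{i\bar j})$ is diagonal,
\begin{equation}\label{form: hol}
-\tfrac12R(X,JX,JX,X)=\Phi_{XX\bar X\bar X}
-\sum_j\frac{|\Phi_{XX\bar j}|^2}{\Phi_{j\bar j}},
\end{equation}
where the subscripts $X$ and $\bar X$ stand for the constant coefficient
operator $\sum X_i\partial_i$ and its conjugate.

Second, a tensor with the symmetries of a K\"ahler curvature tensor is
determined by its values $R(X,JX,JX,X)$.

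Third, a Hermitian vector space $T$ carries such a tensor of constant
holomorphic curvature $-4$. Pull it back under the orthogonal projection
$X\mapsto X_E$ onto a complex subspace $E$. The resulting tensor $R_E$
has the same symmetries and satisfies
\begin{equation}\label{form: model}
R_E(X,Y,Y,X)=-|X_E\wedge Y_E|^2-3\langle JX_E,Y_E\rangle^2 .
\end{equation}
In particular, $R_E(X,JX,JX,X)=-4|X_E|^4$.

\begin{prop}\label{prop: curv}
The metric \eqref{form: metric} with profile $\psi$ has curvature tensor
\[
R=\psi'\,R_T+\frac{x\psi''}{2}\,R_\cV+\frac{1+\psi-x\psi'}{x}\,R_\cH .
\]
\end{prop}

\begin{proof}
Near a point with $z=0$ use the coordinates $(z,\zeta)$, where
$w=e^\zeta$, and put $\tau=\zeta+\bar\zeta$. Then
$t=\tau+|z|^2+\frac12|z|^4+O(|z|^6)$, so the potential is
\[
\Phi=F(\tau)+x(\tau)|z|^2+\tfrac12\big(x(\tau)+\dot x(\tau)\big)|z|^4
+O(|z|^6).
\]
At $z=0$ its complex Hessian is $\operatorname{diag}(x,\dots,x,\dot x)$,
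and for $X=(Z,W)\in\C^{n-1}\times\C$ we read off
\begin{gather*}
\Phi_{XX\bar z_j}=2\dot x\,WZ_j,\qquad \Phi_{XX\bar\zeta}=\ddot x\,W^2,\\
\Phi_{XX\bar X\bar X}=\dddot x\,|W|^4+4\ddot x\,|W|^2|Z|^2
+2(x+\dot x)|Z|^4 .
\end{gather*}
The right hand side of \eqref{form: hol} is therefore
\[
\Big(\dddot x-\frac{\ddot x^2}{\dot x}\Big)|W|^4
+4\Big(\ddot x-\frac{\dot x^2}{x}\Big)|W|^2|Z|^2+2(x+\dot x)|Z|^4 .
\]
By \eqref{form: ode} we have $\ddot x=(x\psi)'\dot x$, so the three
expressions in parentheses equal $(x\psi)''\dot x^2$, $\psi'x\dot x$ and
$x(1+\psi)$. Set $P=|X_\cV|^2=\dot x|W|^2$ and $Q=|X_\cH|^2=x|Z|^2$. Then
\begin{align*}
-\tfrac14R(X,JX,JX,X)
&=\Big(\psi'+\frac{x\psi''}2\Big)P^2+2\psi'PQ+\frac{1+\psi}{x}\,Q^2\\
&=\psi'\,(P+Q)^2+\frac{x\psi''}{2}\,P^2+\frac{1+\psi-x\psi'}{x}\,Q^2 .
\end{align*}
As $P+Q=|X|^2$, the two sides of the asserted identity agree on every
quadruple $(X,JX,JX,X)$, and hence are equal.
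\end{proof}

\begin{cor}\label{cor: convex}
Suppose that the profile $\psi$ is defined on a ray $(a,\infty)$,
satisfies $\psi'>0$ and $\psi''\ge0$, and equals $x-1$ for large $x$.
Then $\sec\le-\psi'(x)$ at every point.
\end{cor}

\begin{proof}
The function $1+\psi-x\psi'$ vanishes for large $x$ and has derivative
$-x\psi''\le0$, so it is nonnegative. Thus all three coefficients in
Proposition~\ref{prop: curv} are nonnegative. For orthonormal $X,Y$,
formula \eqref{form: model} shows that on $(X,Y,Y,X)$ the tensors $R_\cV$
and $R_\cH$ are at most $0$, while $R_T$ is at most $-1$.
\end{proof}

\section{Construction of the profile}\label{sec: profile}

\begin{prop}\label{prop: metric}
Given $a\in[0,1)$ and $r_0>0$, there are constants $\e\in(0,1)$,
$t_0<\log\tanh^2r_0$ and $c>t_0$, and a metric $g_a$ of the form
\eqref{form: metric} on $\chn\setminus\chm$, such that\newline
\textup{(1)} $g_a$ is the complex hyperbolic metric where
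$r\ge r_0$;\newline
\textup{(2)} $x=a+\frac{1}{\e(c-t)}$ where $t\le t_0$;\newline
\textup{(3)} $\sec(g_a)\le-\e\,(1-a^2/x^2)<0$ everywhere.
\end{prop}

\begin{proof}
Put $b=\cosh^2r_0$ and fix $0<\e<1-1/b$. On $(a,\infty)$ consider
\[
q(x)=\frac{\e(x-a)^2}{x},\qquad f(x)=x-1-q(x).
\]
Then $q'=\e(1-a^2/x^2)\in(0,1)$ and $q''\ge0$. Hence $f'>0$, and
$f(1)<0<f(b)$ by the choice of $\e$. Convolving $\max\{y,0\}$ with a
narrow even bump function of integral one gives a smooth convex function
$\mu$ with $\mu(y)=0$ for $y\le f(1)$ and $\mu(y)=y$ for $y\ge f(b)$.
Note that $\mu\ge0$ and $0\le\mu'\le1$. Define
\[
\psi=q+\mu\circ f .
\]
This function is positive, equals $q$ on $(a,1]$, equals $x-1$ on
$[b,\infty)$, and satisfies
\begin{equation}\label{form: convex}
\psi'=q'+\mu'(f)f'\ge q',\qquad
\psi''=\big(1-\mu'(f)\big)q''+\mu''(f)(f')^2\ge0 .
\end{equation}

Let $x(t)$ be the solution of \eqref{form: ode} that equals $1/(1-e^t)$
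wherever the latter is at least $b$, that is, for $r\ge r_0$. As $t$
decreases, $x$ reaches $1$ at some finite $t_0$, because $x\psi(x)$ is
bounded below by a positive number on $[1,b]$. From there on the equation
reads $\dot x=\e(x-a)^2$, and its solution is the function in (2) with
$c=t_0+\frac1{\e(1-a)}$. So $x$ is defined on all of $(-\infty,0)$ and
has range $(a,\infty)$. Let $g_a$ be the corresponding metric
\eqref{form: metric}. Then (1) follows from \eqref{form: standard}, and
(3) follows from \eqref{form: convex} and Corollary~\ref{cor: convex}.
\end{proof}

On the region $t\le t_0$ introduce $u\in[0,\infty)$ by
$s:=c-t=(c-t_0)\,e^{2\sqrt\e\,u}$. There $\dot x=1/(\e s^2)$, so
\eqref{form: metric} becomes
\begin{equation}\label{form: end}
g_a=du^2+\frac{1}{\e s^2}\,\eta^2+\Big(a+\frac1{\e s}\Big)\bk .
\end{equation}

\section{$A$-regularity}\label{sec: A-reg}

\begin{prop}\label{prop: A-reg}
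If $a>0$, then $g_a$ is $A$-regular.
\end{prop}

\begin{proof}
By symmetry $|\nabla^kR|$ is a continuous function of $t$ alone, and it
is constant for $r\ge r_0$. It suffices to show that it has a finite
limit as $t\to-\infty$.

For $t<t_0$ the metric has potential $at-\e^{-1}\log(c-t)$. Take a point
$(0,w_1)$ at which $t=t_1<t_0$, put $\lambda=1/(c-t_1)$, and define
coordinates $(z,\xi)$ centered at this point by $w=w_1e^{\xi/\lambda}$.
Then $t=t_1+(\xi+\bar\xi)/\lambda+\rho(z)$, so up to a pluriharmonic
summand the potential is
\[
\Phi^\lambda(z,\xi)=a\rho(z)
-\e^{-1}\log\big(1-\xi-\bar\xi-\lambda\rho(z)\big).
\]
This expression is smooth in $(\lambda,z,\xi)$ near $(0,0,0)$. At that
point its complex Hessian in $(z,\xi)$ is
$\operatorname{diag}(a,\dots,a,\e^{-1})$, which is positive definite as
$a>0$. Thus for $\lambda$ near $0$, including $\lambda=0$, the potentials
$\Phi^\lambda$ define a smooth family of metrics on a fixed neighborhood
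of the origin. The value of $|\nabla^kR|$ at the origin is then
continuous in $\lambda$, and $\lambda\to0$ as $t_1\to-\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}

The preimage of $S$ in the universal cover $\chn$ of $M$ is a disjoint
union of complex hyperplanes. As $S$ is compact, their
$2r_0$-neighborhoods are disjoint for some $r_0>0$. Delete the
hyperplanes and put the metric $g_a$ on what remains of each
neighborhood. This is unambiguous and compatible with the deck group,
since $g_a$ is invariant under the stabilizer of $\chm$. By
Proposition~\ref{prop: metric}(1) we obtain a smooth K\"ahler metric on
$M\setminus S$, again denoted $g_a$, which is the original one outside the
$r_0$-neighborhood of $S$.

The region $t\le t_0$ descends to the product of $[0,\infty)$ and the unit
normal bundle of $S$, with the metric \eqref{form: end}. Its
cross-sections are compact and their volume decays exponentially in the
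arclength parameter $u$. Since the cusps of $M$ are untouched, $g_a$ is
complete and has finite volume.

For $a=\frac12$, Propositions~\ref{prop: metric}(3) and~\ref{prop: A-reg}
show that $g_a$ is negatively curved and $A$-regular, which proves (iii).

For $a=0$, Proposition~\ref{prop: metric}(3) gives $\sec(g_0)\le-\e$, so
the metric $\e g_0$ proves (i).

Finally, we take for $N$ the complement in $M\setminus S$ of the region
$t<t_0$ and of small cusp neighborhoods. On each end the metric $g_0$ has
the form $du^2+m_u$, where the metrics $m_u$ on the compact cross-section
tend to zero uniformly as $u\to\infty$. Near $S$ this is
\eqref{form: end} with $a=0$. In a cusp of $M$ it holds in horospherical
coordinates, where $m_u\le e^{-2u}m_0$. Now (ii) follows from
Lemma~\ref{lem: ends}.\qed

\appendix

\section{Shrinking ends and relative hyperbolicity}\label{sec: ends}

We use~\cite[Definition 1]{Bow}. Suppose that a group $G$ acts properly
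discontinuously by isometries on a proper geodesic Gromov hyperbolic
space, that every boundary point is a conical limit point or a bounded
parabolic point, and that the stabilizers of parabolic points are finitely
generated. Then $G$ is {\it hyperbolic relative to} these stabilizers, and
it is {\it non-elementary} if the boundary has more than two points. Here
a point $p$ is {\it parabolic} if its stabilizer $G_p$ is infinite and has
no loxodromic elements, and {\it bounded parabolic} if in addition $G_p$
acts cocompactly on the complement of $p$ in the boundary. It is a
{\it conical limit point} if a ray ending at $p$ returns to a fixed compact
subset of the quotient at arbitrarily large times.

A Hadamard manifold with curvature bounded above by a negative constant is
Gromov hyperbolic, its boundary is a sphere, and its horoballs are convex.
We also need the following standard properties of such a manifold,
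see~\cite{EO, BGS}.
\begin{itemize}
\item[(a)] The geodesics issuing from a boundary point $p$ identify each
horosphere centered at $p$ homeomorphically with the complement of $p$ in
the boundary.
\item[(b)] A ray contained in a horoball ends at the center of the
horoball.
\item[(c)] The displacement of a parabolic isometry tends to zero along
each ray that ends at its fixed point.
\end{itemize}

\begin{lem}\label{lem: ends}
Let $V$ be a complete connected manifold of dimension at least two with
$\sec\le-\e<0$. Suppose that $V$ is obtained from a compact manifold $N$
by attaching to each component $C$ of $\partial N$ an end
$C\times[0,\infty)$ with metric $du^2+m_u$, where $m_u\to0$ uniformly as
$u\to\infty$. Then the groups $\pi_1(C)$ inject into
$G=\pi_1(N)=\pi_1(V)$, and $G$ is non-elementary and hyperbolic relative
to their conjugates.
\end{lem}

\begin{proof}
In the universal cover $\tV$, let $B=\widetilde C\times[0,\infty)$ be a
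component of the preimage of an end, so that $\widetilde C$ is a connected
cover of some $C$. For $y\in\widetilde C$ the curve $u\mapsto(y,u)$ is a
unit speed geodesic ray. The distance from $(y,u)$ to $(y',u)$ tends to
zero, since the $m_u$-length of a fixed path from $y$ to $y'$ does. Hence
these rays have a common endpoint $p$ and a common Busemann function
$\beta$, and $\beta(y,u)=-u$. The open horoball $\{\beta<0\}$ is
connected, contains the interior of $B$, and misses the frontier
$\widetilde C\times\{0\}$ of $B$, so it equals the interior of $B$. Thus
$B$ is a closed horoball centered at $p$.

Being convex, $B$ is simply connected. So $\pi_1(C)$ injects into $G$, and
its image is, up to conjugacy, the stabilizer of $B$. This stabilizer is
$G_p$, because distinct translates of $B$ are disjoint whereas concentric
horoballs meet. By (a), the action of $G_p$ on
$\partial\tV\setminus\{p\}\cong\R^{\dim V-1}$ is conjugate to the deck
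action on $\widetilde C$, so it is free and cocompact. Consequently $G_p$
is infinite, and it has no loxodromic element, as such an element would
fix a second boundary point. Therefore $p$ is a bounded parabolic point
with finitely generated stabilizer $G_p\cong\pi_1(C)$.

Suppose now that $p'\in\partial\tV$ is not the center of any of these
disjoint horoballs. By (b), a ray ending at $p'$ cannot eventually stay in
one of them, so its projection to $V$ meets $N$ at arbitrarily large
times. Thus $p'$ is a conical limit point. It is not parabolic, by (c),
since $G$ acts freely on $\tV$ and the injectivity radius of $V$ has a
positive lower bound on $N$. Finally, $\partial\tV$ is a sphere of
positive dimension, so $G$ is non-elementary.
\end{proof}

\small
\begin{thebibliography}{CLMM26}

\bibitem[BGS85]{BGS}
W.~Ballmann, M.~Gromov, and V.~Schroeder,
\emph{Manifolds of nonpositive curvature},
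Progress in Mathematics, vol.~61, Birkh\"auser, 1985.

\bibitem[Bel12a]{Bel-ch}
I.~Belegradek, \emph{Complex hyperbolic hyperplane complements},
Math. Ann. \textbf{353} (2012), 545--579, arXiv:0711.5001.

\bibitem[Bel12b]{Bel-rh}
I.~Belegradek, \emph{Rigidity and relative hyperbolicity of real
hyperbolic hyperplane complements},
Pure Appl. Math. Q. \textbf{8} (2012), 15--51, arXiv:0711.2324.

\bibitem[BH13]{BH}
I.~Belegradek and G.~C. Hruska, \emph{Hyperplane arrangements in
negatively curved manifolds and relative hyperbolicity},
Groups Geom. Dyn. \textbf{7} (2013), 13--38.

\bibitem[Bow12]{Bow}
B.~H. Bowditch, \emph{Relatively hyperbolic groups},
Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem[Cal79]{Cal}
E.~Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 269--294.

\bibitem[CG72]{CG}
J.~Carlson and P.~Griffiths, \emph{A defect relation for equidimensional
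holomorphic mappings between algebraic varieties},
Ann. of Math. (2) \textbf{95} (1972), 557--584.

\bibitem[CLMM26]{CLMM}
H.~Cho, J.-F. Lafont, N.~Miller, and B.~Minemyer,
\emph{Codimension two complements in hyperbolic products},
arXiv:2611.30926.

\bibitem[EO73]{EO}
P.~Eberlein and B.~O'Neill, \emph{Visibility manifolds},
Pacific J. Math. \textbf{46} (1973), 45--109.

\bibitem[GH25]{GH}
H.~Guenancia and U.~Hamenst\"adt,
\emph{K\"ahler-Einstein metrics of negative curvature}, arXiv:2503.02838.

\bibitem[HuS96]{HuS}
C.~Hummel and V.~Schroeder, \emph{Cusp closing in rank one symmetric
spaces}, Invent. Math. \textbf{123} (1996), 283--307.

\bibitem[HwS02]{HwS}
A.~D. Hwang and M.~A. Singer, \emph{A momentum construction for
circle-invariant K\"ahler metrics},
Trans. Amer. Math. Soc. \textbf{354} (2002), 2285--2325.

\bibitem[Kob84]{Kob}
R.~Kobayashi, \emph{K\"ahler-Einstein metric on an open algebraic
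manifold}, Osaka J. Math. \textbf{21} (1984), 399--418.

\bibitem[KN69]{KN}
S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry,
Vol.~II}, Interscience, 1969.

\bibitem[LM25]{LM}
J.-F. Lafont and B.~Minemyer, \emph{An explicit description of the
K\"ahler-Einstein metrics of Guenancia-Hamenst\"adt}, arXiv:2505.00517.

\bibitem[Min18]{Min}
B.~Minemyer, \emph{Real hyperbolic hyperplane complements in the complex
hyperbolic plane}, Adv. Math. \textbf{338} (2018), 1038--1076,
arXiv:1609.01974.

\bibitem[MS80]{MS}
G.~D. Mostow and Y.-T. Siu, \emph{A compact K\"ahler surface of negative
curvature not covered by the ball},
Ann. of Math. (2) \textbf{112} (1980), 321--360.

\bibitem[Zhe96]{Zhe}
F.~Zheng, \emph{Examples of non-positively curved K\"ahler manifolds},
Comm. Anal. Geom. \textbf{4} (1996), 129--160.

\end{thebibliography}
\end{document}
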